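\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\toinp}{\overset{\P}{\longrightarrow}}
\newcommand{\toind}{\overset{d}{\longrightarrow}}
\newcommand{\remend}{\hfill$\blacktriangleleft$}

\begin{document}

\title[Fluctuations and range of the $1,2,3$ law]{Long-range first-passage percolation on the torus:\\ fluctuations and the exact range of the $1,2,3$ law}
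\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each pair $e$ of vertices of the $d$-dimensional torus of volume $n$ receives the weight $\|e\|^\alpha E_e$, where the $E_e$ are independent standard exponentials. For $\alpha<d$, van der Hofstad and Lodewijks proved that the typical distance, the flooding time and the diameter are asymptotic to $1$, $2$ and $3$ times $(\log n)/R_n$, where $R_n$ is the total rate at a vertex. We find the joint limit law of the three recentred quantities for every $\alpha\in[0,d]$. It is the law of the complete graph when $\alpha<d$, and a new law, which depends on the geometry, when $\alpha=d$. We also determine where the $1,2,3$ law ends: it holds for a sequence $\alpha_n$ if and only if $(\alpha_n-d)_+\log\log n\to0$. In the transition window the constants are $\kappa,\kappa+1,\kappa+2$ for an explicit $\kappa$, and for fixed $\alpha\in(d,2d)$ the three quantities are asymptotically equal.
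\end{abstract}
\maketitle

\section{Introduction and main results}

Janson~\cite{Jan99} proved that, on the complete graph with exponential edge-weights, the distance between two vertices, the flooding time and the diameter are asymptotic to $1$, $2$ and $3$ times $(\log n)/n$. He also found the fluctuations of the first two. Those of the diameter were identified by Bhamidi and van der Hofstad~\cite{BH17}.

Long-range first-passage percolation adds geometry by multiplying each weight by the $\alpha$th power of the length of the edge. Chatterjee and Dey~\cite{CD16} classified its growth regimes on $\Z^d$. Growth is instantaneous for $\alpha<d$, and distances are polylogarithmic for $\alpha\in(d,2d)$. Van der Hofstad and Lodewijks~\cite{HL23} extended Janson's $1,2,3$ law to the torus with $\alpha<d$. They asked for the fluctuations of the three quantities and for the distance between two prescribed vertices. They also predicted that the three quantities are of the same order when $\alpha>d$. Lodewijks and Maitra~\cite{LM24} study competition in the same model.

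Recently, Dey and Kim~\cite{DK26} obtained the fluctuations of the distance and the hopcount from a given vertex to a uniform one. They allow Weibull weights and a general class of kernels with a uniform spectral gap, which includes the present model when $\alpha<d$. Their theorem does not concern the flooding time or the diameter, and the spectral gap closes at $\alpha=d$.

\medskip
\paragraph{\bf Main contributions.} We answer the questions of~\cite{HL23} on fluctuations and on prescribed vertices, and we include the critical value $\alpha=d$. We then find the exact range of the $1,2,3$ law, and the first-order behaviour that replaces it for $\alpha$ between $d$ and $2d$.

\subsection{Model}

\textbf{Notation.} Fix $d\ge1$. Let $n=N^d$, $\T_n^d:=(\Z/N\Z)^d$ and $\T^d:=(\R/\Z)^d$. Fix an $\ell^s$-norm on $\R^d$, $1\le s\le\infty$, and let $c_*$ be the volume of its unit ball. On either torus, $\|x\|$ is the smallest norm of a representative of $x$. We write $L:=\log n$. Limits are taken as $N\to\infty$, and estimates are claimed for large $N$. The positive constants $c,C$ may change from line to line. A Gumbel variable has distribution function $\exp(-\e^{-y})$.

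Let $\alpha\ge0$. Every pair $e=\{x,y\}$ of distinct vertices of $\T_n^d$ is an edge of weight $T_e:=\|x-y\|^\alpha E_e$, where the $E_e$ are independent rate-one exponentials. Let $X_{u,v}$ be the smallest total weight of a path from $u$ to $v$, and let
\[
R_n:=\sum_{x\in\T_n^d\setminus\{0\}}\|x\|^{-\alpha}.
\]
Throughout, $U,V$ are two distinct uniform vertices, independent of the weights.

\subsection{Main results}

We first define the limiting objects. For $\alpha<d$, set $g\equiv1$. For $\alpha=d$, let $(\xi_i)$ be a Poisson process on $\T^d$ with intensity $c_*^{-1}\|\xi\|^{-d}\dd\xi$. The sum $Z:=\sum_i\xi_i$ converges because $\E\sum_i\|\xi_i\|<\infty$, and we set
\begin{equation}\label{eq:g}
g(x):=\frac1{c_*}\,\E\bigg[\frac1{\|x-Z\|^d+\sum_i\|\xi_i\|^d}\bigg],\qquad x\in\T^d\setminus\{0\}.
\end{equation}
Let $Y_1>Y_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $\e^{-y}\dd y$. Let $W_1,W_2,\dots$ be uniform on $\T^d$, and let $\Lambda,\Lambda',\Lambda''$ and $(\Lambda_{ij})_{0\le i<j}$ be Gumbel variables. All of these are independent.

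\begin{theorem}[Fluctuations in the $1,2,3$ law]\label{thm:fluct}
Fix $\alpha\in[0,d]$. Let $u\ne v$ be any vertices of $\T_n^d$, possibly depending on $n$. If $\alpha=d$, assume that $(v-u)/N\to x\ne0$ in $\T^d$. Then, jointly,
\begin{align}
R_nX_{u,v}-\log n&\toind\Lambda+\Lambda'-\Lambda''-\log g(x),\label{eq:typ}\\
R_n\max_{w}X_{u,w}-2\log n&\toind\Lambda+\max_{i\ge1}\big(Y_i-\Lambda_{0i}-\log g(W_i)\big),\label{eq:flood}\\
R_n\max_{w,w'}X_{w,w'}-3\log n&\toind\max_{1\le i<j}\big(Y_i+Y_j-\Lambda_{ij}-\log g(W_i-W_j)\big).\label{eq:diam}
\end{align}
\end{theorem}

For $\alpha<2d$, let $\Delta(\alpha):=1/\log_2\big(2d/\max\{\alpha,d\}\big)$, so that $\Delta(\alpha)=1$ for $\alpha\le d$.

\begin{theorem}[The exact range of the $1,2,3$ law]\label{thm:window}
Let $\alpha=\alpha_n\ge0$ satisfy $\limsup\alpha_n\le d$, and write $\Delta_n=\Delta(\alpha_n)$. Then, for any vertex $u$,
\[
\frac{R_nX_{U,V}}{(\log n)^{\Delta_n}}\toinp1,\qquad
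\frac{R_n\max_wX_{u,w}}{(\log n)^{\Delta_n}+\log n}\toinp1,\qquad
\frac{R_n\max_{w,w'}X_{w,w'}}{(\log n)^{\Delta_n}+2\log n}\toinp1.
\]
For an arbitrary sequence $\alpha_n\ge0$, the three numerators divided by $\log n$ converge in probability to $1,2,3$ if and only if $(\alpha_n-d)_+\log\log n\to0$.
\end{theorem}

\begin{theorem}[A $1,1,1$ law for $d<\alpha<2d$]\label{thm:beyond}
Fix $\alpha\in(d,2d)$. There is a continuous non-decreasing function $\psi\colon(0,\infty)\to(0,\infty)$ with $\psi(2dx/\alpha)=2\psi(x)$, and hence of order $x^{\Delta(\alpha)}$, such that for any vertex $u$,
\[
\frac{R_nX_{U,V}}{\psi(\log n)}\toinp1,\qquad
\frac{R_n\max_wX_{u,w}}{\psi(\log n)}\toinp1,\qquad
\frac{R_n\max_{w,w'}X_{w,w'}}{\psi(\log n)}\toinp1.
\]
\end{theorem}

\begin{remark}[The case $\alpha<d$]
Here the limits in Theorem~\ref{thm:fluct} are those found for the complete graph in~\cite{Jan99,BH17}. With $v$ replaced by a uniform vertex, \eqref{eq:typ} is due to Dey and Kim~\cite{DK26}. We obtain it for every pair, including nearest neighbours.\remend
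\end{remark}

\begin{remark}[The critical case and the transition window]
At $\alpha=d$ we have $R_n=c_*\log n+O(1)$, so the unscaled typical distance, flooding time and diameter converge to $1/c_*$, $2/c_*$ and $3/c_*$. If $\alpha_n=d(1+\theta/\log\log n)$ with $\theta\ge0$, then Theorem~\ref{thm:window} replaces the constants $1,2,3$ by $\kappa,\kappa+1,\kappa+2$, where $\kappa=\e^{\theta/\log2}$.\remend
\end{remark}

\subsection{Discussion and open problems}\label{sec:disc}

We outline the proof, describe $g$, and list some remaining questions.

\medskip
\paragraph{\bf The proof.} Section~\ref{sec:expl} shows that if one vertex grows a large ball with positive probability, then a large set does so with very high probability. Section~\ref{sec:poisson} finds the joint law of the distances between finitely many vertices by counting paths. Poisson approximation for short paths is used on the Erd\H os--R\'enyi graph in~\cite{DSS23}. Ours rests on the Boppana--Spencer proof~\cite{BS89} of Janson's inequality; see also~\cite{RW15}. Section~\ref{sec:traps} shows that the extremes are attained at \emph{traps}, vertices all of whose edges are heavy, and proves Theorem~\ref{thm:fluct}. This is the strategy of~\cite{BH17}, which was proposed for the torus in~\cite{HL23}. Section~\ref{sec:beyond} proves Theorems~\ref{thm:window} and~\ref{thm:beyond}.

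\medskip
\paragraph{\bf The limiting profile.} Appendix~\ref{sec:app} shows that, for $\alpha=d$, the function $g$ is the density of $Z$, and that it is continuous, non-constant and bounded away from zero. Since $\E\e^{-\Lambda}=1$, the number of terms in the maximum in~\eqref{eq:flood} that exceed $y$ is Poisson with mean $\e^{-y}\int1/g$. The limit in~\eqref{eq:flood} therefore has the law of
\[
\Lambda+\Lambda'+\log\int_{\T^d}\frac{\dd x}{g(x)}.
\]
The last term vanishes for $\alpha<d$ and is strictly positive for $\alpha=d$, by Jensen's inequality. The maximum in~\eqref{eq:diam} is also finite. Indeed, $\E\e^{-2\Lambda}<\infty$, so the expected number of pairs with $Y_i,Y_j\le M$ and $Y_i+Y_j-\Lambda_{ij}>y$ is finite for all $M$ and $y$.

\medskip
\paragraph{\bf Comparison to long-range percolation.} The exponent $\Delta$ was found by Biskup~\cite{Bis04} for graph distances in long-range percolation, and in~\cite{CD16} for the present weights on $\Z^d$. Section~\ref{sec:beyond} borrows three ideas from this literature. Doubling the time from one scale to the next goes back to~\cite{Bis04}. Recursions for the volume based on one long edge appear in~\cite{Tra10,Bis11,CD16}. Subadditivity along doubly exponential scales, which leads to a log-periodic factor, is due to Biskup and Lin~\cite{BL19} and Biskup and Krieger~\cite{BK24}. Theorem~\ref{thm:window} needs versions of these arguments whose constants match as $\alpha\downarrow d$.

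\medskip
\paragraph{\bf Open problems.} We do not obtain fluctuations when $\alpha_n>d$, and we do not compare the three quantities when $\alpha\ge2d$. We also do not know whether $\psi(x)/x^{\Delta(\alpha)}$ is constant. Its analogue in long-range percolation need not be~\cite{BK24}.

\section{The exploration process and its growth}\label{sec:expl}

In this section we rescale the model and prove the growth estimate behind all our tail bounds.

\subsection{The rescaled exploration process}

Put $p(x):=\|x\|^{-\alpha}/R_n$ and $p(0):=0$, so that $\max p=1/R_n$. For $e=\{x,y\}$, the weight $\omega_e:=R_nT_e$ is exponential with rate $p(e):=p(x-y)$. Let $D=R_nX$ be the corresponding distance, extended to sets by taking minima, and let
\[
B_A(t):=\{x\colon D(A,x)\le t\},\qquad \vol(t):=\E|B_0(t)|,\qquad \chi(b):=\inf_{|S|\le b}\sum_{x\notin S}p(x).
\]
For $\alpha>d$ we also use the model on $\Z^d$, normalised by $R_\infty=\lim R_n$. Apart from Lemma~\ref{lem:kernel}, this section applies to any symmetric kernel $p$ of total mass at most one, on $\T_n^d$ or on $\Z^d$.

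The \emph{exploration} $(B_A(t))_{t\ge0}$ is a Markov chain which adds $y$ to the current set $B$ at rate $\sum_{x\in B}p(y-x)$. A set of size $j$ thus grows at a rate between $j\chi(j)$ and $j$. Comparison with a Yule process gives
\begin{equation}\label{eq:yule}
\vol(t+s)\le\e^s\vol(t),\qquad \E|B_0(t)|^2\le2\e^{2t}.
\end{equation}
Let $\sigma$ be a stopping time and $A'=B_A(\sigma)$. To \emph{restart} at $\sigma$, subtract $\sigma-D(A,x)$ from $\omega_{xy}$ for all $x\in A'$ and $y\notin A'$, and resample the weights inside $A'$. By lack of memory, the new weights have the law of $\omega$ and are independent of the exploration so far. Their distance $D'$ satisfies
\begin{equation}\label{eq:restart}
D(A,B)\le\sigma+D'(A',B)\qquad\text{for every set }B.
\end{equation}
Paths are always self-avoiding. For a path $\pi$ with $m$ edges, let $\omega(\pi)$ be its weight and $p(\pi):=\prod_{e\in\pi}p(e)$. The density of $\omega_e$ is at most $p(e)$, so
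\begin{equation}\label{eq:path}
\P(\omega(\pi)\in\dd\ell)\le p(\pi)\frac{\ell^{m-1}}{(m-1)!}\,\dd\ell.
\end{equation}
In particular, the expected number of paths from a given vertex with weight at most $t$ and at least $h$ edges is at most
\begin{equation}\label{eq:hops}
\sum_{m\ge h}t^m/m!\le2^{-h}\e^{2t}\le2^{3t-h}.
\end{equation}

\begin{lemma}[Bounds on the kernel]\label{lem:kernel}
Let $\eps\in[0,1]$ and $\zeta\in(0,1)$. The following hold with constants independent of $\alpha$ and $\eps$.
\begin{enumerate}
\item[(a)] If $\alpha\ge d(1+\eps)$, then $\sum_{\|x\|>r}p(x)\le Cr^{-d\eps}$ for $r\ge1$.
\item[(b)] If $\alpha\le d(1+\eps)$, then $\chi(b)\ge c_\zeta b^{-\eps}$ for $1\le b\le n^{1-\zeta}$, and for all $b\ge1$ on $\Z^d$. On the torus, $p(x)\ge cn^{-1-\eps}/L$ for all $x\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha>2d$, part (a) follows from $R_n\ge1$. Let $\alpha\le2d$. The shell $2^i\le\|x\|_\infty<2^{i+1}$ contributes order $2^{i(d-\alpha)}$ to $R_n$, except that the last two shells may contribute less. Shifting the index $i$ by $\lfloor\log_2r\rfloor$ gives (a).

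After $b$ sites are deleted, every shell with at least $2b$ sites keeps a fixed fraction of its mass. These shells form at least a fraction $\zeta/2$ of all shells. If $\alpha\le d$, they are the heaviest ones up to constants. If $\alpha>d$, shifting them to the first, heaviest, shells changes their mass by a factor at most $Cb^{\alpha/d-1}$. This gives the bound on $\chi$. The last claim follows from $R_n\le CL\max\{1,n^{1-\alpha/d}\}$.
\end{proof}

\subsection{Growth from a large set}

The next lemma uses the vertices of a set as starting points of successive trials. Translation invariance ensures that earlier trials obstruct later ones only rarely.

\begin{lemma}[Growth from a set]\label{lem:growth}
Suppose that $\P(|B_0(t)|\ge M)\ge\delta>0$. For $s,m>0$, put
\[
h:=\lceil3t+\log_2(2/\delta)\rceil,\qquad \varrho:=\tfrac\delta8\min\{1,s\chi(8hm/\delta)\}.
\]
Then every finite set $A$ with $m\le\varrho|A|M/4$ satisfies $\P(|B_A(t+s)|<m)\le\e^{-\varrho|A|/8}$.
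\end{lemma}

\begin{proof}
We may round $M$ up to an integer. Let $G_y$ be the event that $|B_y(t)|\ge M$ and that every path from $y$ of weight at most $t$ has at most $h$ vertices. By~\eqref{eq:hops}, $\P(G_y)\ge\delta/2$. On $G_y$, consider the $M$ geodesics from $y$ to its $M$ nearest vertices, $y$ included. Let $f(y,w)$ be the expected number of these that contain $w$, counting zero off $G_y$. Since $f(y,w)$ depends only on $w-y$,
\[
\sum_yf(y,w)=\sum_{w'}f(0,w')\le Mh.
\]
Given a finite set $S$, call $y$ \emph{good for $S$} if $\sum_{w\in S}f(y,w)\le\delta M/8$. All but at most $8h|S|/\delta$ vertices are good. No vertex of $S$ is good, as $f(y,y)\ge\delta M/2$. If $y$ is good, Markov's inequality shows that with probability at least $\delta/4$, the event $G_y$ holds and at least $M/2$ of the geodesics avoid $S$. In that case the ball of radius $t$ around $y$ in the graph with $S$ deleted has at least $M/2$ vertices.

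Write $A=\{a_1,a_2,\dots\}$ and $S_0=A$. In trial $i$, find the lightest edge from $a_i$ to a vertex $y$ that is good for $S_{i-1}$. If its weight is at most $s$, form $S_i$ by adding to $S_{i-1}$ the ball of radius $t$ around $y$ in the graph with $S_{i-1}$ deleted. Otherwise let $S_i=S_{i-1}$. Then $S_i\subseteq B_A(t+s)$. The first $i$ trials reveal nothing about the edges with both ends outside $S_i$, or about those from $a_{i+1},a_{i+2},\dots$ to the complement of $S_i$.

As long as $|S_{i-1}|<m$, trial $i$ therefore adds at least $M/2$ vertices with conditional probability at least $(1-\e^{-s\chi(8hm/\delta)})\delta/4\ge\varrho$. Hence $\P(|B_A(t+s)|<m)\le\P(\mathrm{Bin}(|A|,\varrho)<\varrho|A|/2)$, and a Chernoff bound concludes the proof.
\end{proof}

\section{Poisson approximation for distances}\label{sec:poisson}

In this section and the next, $\alpha\in[0,d]$ is fixed. We first count short walks, then find the distances between sets, and then those between vertices.

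\subsection{Expected numbers of short walks}

With $*$ denoting convolution on $\T_n^d$, define
\[
F_t:=\sum_{m\ge1}\frac{t^m}{m!}p^{*m},\qquad q_t:=\partial_tF_t=p+p*F_t,\qquad \beta(t):=\e^{-t}\sum_xF_{t+1}(x)^2.
\]
Then $\sum_xq_t(x)=\e^t$ and $q_r*q_s=p*q_{r+s}$. Since $q_t$ increases with $t$, also $q_t\le F_{t+1}$. The following lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}[Asymptotics of $F_t$]\label{lem:F}
If $\alpha<d$, then $F_t(x)=\e^t/n+O(n^{-c})$ uniformly in $x$ and $t\le L+1$. If $\alpha=d$, then:
\begin{enumerate}
\item[(a)] $F_t(x)\le C_\delta\e^t/n$ for $\|x\|\ge\delta N$ and $t\le L+1$;
\item[(b)] $\beta(t)\le C\big(\e^{-t/2}L^{-2}+\e^t/n+n^{-1/5}\big)$ for $t\le L$;
\item[(c)] $n\e^{-t}F_t(x_n)\to g(x)$ if $x_n/N\to x\ne0$ and $0\le L-t=O(1)$.
\end{enumerate}
\end{lemma}

Fix $\delta>0$. Call two vertices \emph{separated} if they are distinct and, when $\alpha=d$, their difference has norm at least $\delta N$. The next four quantities control intersections of short walks. The integrals are over non-negative variables with sum at most $t$:
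\begin{align*}
\Theta_1(a,b)&:=\iiint\sum_{z,z'}q_r(z-a)\,q_\ell(z'-z)F_\ell(z'-z)\,q_s(b-z')\,\dd r\,\dd\ell\,\dd s,\\
\Theta_2(a,a',b)&:=\iint\sum_zq_\ell(z-a)F_\ell(z-a')\,q_s(b-z)\,\dd\ell\,\dd s,\\
\Theta_3(a,b)&:=\iiint\sum_zq_r(z-a)\,q_\ell(0)\,q_s(b-z)\,\dd r\,\dd\ell\,\dd s,\\
\Theta_4(a,w,b)&:=\iint q_\ell(w-a)\,q_s(b-w)\,\dd\ell\,\dd s.
\end{align*}

\begin{lemma}[Intersections of short walks]\label{lem:theta}
Let $t\le L$, let $a$ and $a'$ be separated from $b$, and let $w$ be arbitrary. Each of the four quantities is at most $C_\delta\e^{2t}/n^2+o(1)$, uniformly in these choices.
\end{lemma}

\begin{proof}
Let $\alpha<d$. Both $F_\ell$ and $q_\ell$ are bounded by $f(\ell):=C(\e^\ell/n+n^{-c})$. Apply this to $F_\ell$ in $\Theta_1,\Theta_2$, and to $q_\ell$ in $\Theta_3,\Theta_4$. What remains is a convolution of $q$'s, which is at most $f(r+\ell+s)$, with $r=0$ in the double integrals. The integral of $f(\ell)f(r+\ell+s)$ is at most $C\e^{2t}/n^2+O(L^3n^{-c})$.

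Let $\alpha=d$. By Lemma~\ref{lem:F}(b),
\begin{equation}\label{eq:bubble}
\frac{\e^t}n\int_0^t(1+t-\ell)\beta(\ell)\,\dd\ell\le C\e^{2t}/n^2+o(1).
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_zq_\ell(z-a)F_\ell(z-a')\le\e^\ell\beta(\ell)$ for all $a,a'$. Likewise, $q_\ell(0)=\sum_zp(z)F_\ell(z)\le\e^\ell\beta(\ell)$.

In $\Theta_1$, one of $z-a$, $z'-z$ and $b-z'$ has norm at least $\delta N/3$. We apply Lemma~\ref{lem:F}(a) to the corresponding factors and sum the others freely. The first and third cases give the integrand $C\e^{r+\ell+s}\beta(\ell)/n$, which is covered by~\eqref{eq:bubble}. The second gives $C\e^{r+2\ell+s}/n^2$, whose integral is at most $C\e^{2t}/n^2$.

In $\Theta_2$, either $\|b-z\|\ge\delta N/2$, or both $z-a$ and $z-a'$ have norm at least $\delta N/2$. This gives the same two integrands with $r=0$. In $\Theta_3$, one of $z-a$ and $b-z$ has norm at least $\delta N/2$, which gives the first integrand. The same alternative for $w$ yields
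\[
\Theta_4\le C\frac{\e^t}n\int_0^t\e^{-\ell}\max_xq_\ell(x)\,\dd\ell\le C\int_0^L\big(\e^{-\ell}\beta(\ell)\big)^{1/2}\dd\ell=o(1).\qedhere
\]
\end{proof}

\subsection{Distances between sets}

Fix $k,K\ge2$ and $M>0$. Let $A_1,\dots,A_k$ be sets of size $K$ such that vertices in different sets are separated, and let $S$ be their union. For $i<j$, let $\Gamma_{ij}$ be the set of paths from $A_i$ to $A_j$ with no interior vertex in $S$. Put $D^\circ_{ij}:=\min_{\pi\in\Gamma_{ij}}\omega(\pi)$.

\begin{proposition}[Poisson approximation]\label{prop:sets}
Let $t_{ij}\in[L-M,L]$ and $t:=\max t_{ij}$. Uniformly in the sets and the $t_{ij}$,
\[
\P\big(D^\circ_{ij}>t_{ij}\text{ for all }i<j\big)=\exp\Big(-\sum_{i<j}\sum_{a\in A_i,\,b\in A_j}F_{t_{ij}}(b-a)\Big)+O\big(K^3\e^{2t}/n^2\big)+o(1).
\]
The constant in the $O(\cdot)$ does not depend on $K$ or $M$.
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(K^3\e^{2t}/n^2)+o(1)$. For $\pi\in\Gamma_{ij}$, let $I_\pi:=\{\omega(\pi)\le t_{ij}\}$. Let $H_\pi$ be the union of the events $I_{\pi'}$ over all other paths $\pi'$, from any of the families, that share an edge with $\pi$. Put $\mu:=\sum_\pi\P(I_\pi)$ and $\nu:=\sum_\pi\P(I_\pi\cap H_\pi)$. We claim that
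\begin{equation}\label{eq:janson}
\prod_\pi(1-\P(I_\pi))\le\P\Big(\bigcap_\pi I_\pi^c\Big)\le\e^{-\mu+\nu}.
\end{equation}
The lower bound is Harris' inequality, by which increasing events of independent variables are positively correlated. For the upper bound, order the paths and fix $\pi$. Let $G$ be the event that $I_{\pi'}$ fails for all earlier paths $\pi'$ that are edge-disjoint from $\pi$. Let $H\subseteq H_\pi$ be the event that $I_{\pi'}$ holds for one of the other earlier paths. The event $G$ is increasing and independent of $I_\pi$, while $I_\pi\cap H$ is decreasing. Hence
\[
\P(I_\pi\mid G\cap H^c)\ge\P(I_\pi\cap H^c\mid G)\ge\P(I_\pi)-\P(I_\pi\cap H_\pi),
\]
and the chain rule gives~\eqref{eq:janson}.

Next, $\max_\pi\P(I_\pi)\to0$. For $\alpha<d$ this follows from $L/R_n\to0$. For $\alpha=d$, a path with $m$ edges has one of norm at least $\delta N/m$, so~\eqref{eq:path} gives $\P(I_\pi)\le(C^m/m!)(m/(\delta N))^d$. The left-hand side of~\eqref{eq:janson} is thus $\e^{-\mu}+o(1)$. It remains to estimate $\mu$ and $\nu$.

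\smallskip
\noindent\textbf{The mean $\mu$.} Give a walk $\pi$ with $m$ steps from $a\in A_i$ to $b\in A_j$ the mass $p(\pi)t_{ij}^m/m!$. The total mass is $F_{t_{ij}}(b-a)$. Walks that repeat an interior vertex have mass at most $\Theta_3(a,b)$. Walks with an interior visit to $S$ have mass at most $\sum_{w\in S}\Theta_4(a,w,b)$. The remaining walks lie in $\Gamma_{ij}$, and for them
\[
0\le p(\pi)\frac{t_{ij}^m}{m!}-\P(I_\pi)\le p(\pi)\int_{\sum_es_e\le t}\sum_{e\in\pi}p(e)s_e\prod_{e\in\pi}\dd s_e.
\]
Since $\ell p^2\le q_\ell F_\ell$, the sum of the right-hand side over $\pi$ is at most
\[
\Theta_1(a,b)+\Theta_2(a,a,b)+\Theta_2(b,b,a)+t^2p(b-a)^2.
\]
The four terms correspond to $e$ being an interior edge, the first, the last, or the only edge. The last term is $o(1)$. By Lemma~\ref{lem:theta}, $\mu$ differs negligibly from the sum in the statement.

\smallskip
\noindent\textbf{The correction $\nu$.} Let $\pi\in\Gamma_{ij}$ run from $a$ to $b$. A \emph{detour} is a path, edge-disjoint from $\pi$, of one of three kinds, where $z,z'$ denote interior vertices of $\pi$:
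\begin{itemize}
\item it joins $z$ to $z'$, and replaces the part of $\pi$ between them;
\item it joins a vertex of $S\setminus A_j$ to $z$, and replaces the part from $a$ to $z$;
\item it joins $z$ to a vertex of $S\setminus A_i$, and replaces the part from $z$ to $b$.
\end{itemize}
A detour is \emph{short} if the total weight after the replacement is at most $t$.

We claim that $\pi$ has a short detour on $I_\pi\cap H_\pi$. Take $\pi'\ne\pi$ that shares an edge with $\pi$ and has $\omega(\pi')\le t$. The two paths then share an interior vertex. The ends of $\pi'$ lie in different sets, so we can orient $\pi'$ to start outside $A_j$ and end outside $A_i$. Cut $\pi'$ at the interior vertices of $\pi$. Each piece is an edge of $\pi$ or a detour, and at least one is a detour. Exchanging every detour for the part it replaces turns $\pi'$ into a walk along $\pi$ from $a$ to $b$, of weight at least $\omega(\pi)$. If no detour were short, each exchange would lower the weight by more than $t-\omega(\pi)\ge0$. This would give $\omega(\pi')>t$, and the claim follows.

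Thus $\nu$ is at most the expected number of pairs of a path of weight at most $t$ and a short detour. Edge-disjoint paths have independent weights. Let $\ell$ be the larger of the weights of the detour and the replaced part. By~\eqref{eq:path}, detours of the first kind contribute at most $2\Theta_1(a,b)$ for given $a,b$. Those of the second kind that start at $a'$ contribute at most $\Theta_2(a,a',b)+\Theta_2(a',a,b)$, and the third kind is symmetric. There are $O(K^3)$ choices of endpoints, so $\nu$ is negligible by Lemma~\ref{lem:theta}.
\end{proof}

\subsection{Distances between finitely many vertices}

\begin{proposition}[Joint limit of distances]\label{prop:points}
Let $u_1,\dots,u_k$ be distinct vertices. If $\alpha=d$, assume that $u_i/N\to x_i$ with the $x_i$ distinct. Then, with independent Gumbel variables on the right,
\[
\big(D(u_i,u_j)-L\big)_{i<j}\toind\big(\Lambda_i+\Lambda_j-\Lambda_{ij}-\log g(x_i-x_j)\big)_{i<j}.
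\]
\end{proposition}

\begin{proof}
Fix $K$. For $i=1,\dots,k$ in turn, explore from $u_i$ until the explored set $A_i$ has size $K$, and restart. Let $\sigma_i$ be the duration of the $i$th exploration. Since $\max p\to0$, with high probability no exploration meets another source or an earlier set. Moreover, the $\sigma_i$ converge jointly to independent copies of the time at which a Yule process reaches size $K$. This time has the law of the maximum of $K-1$ standard exponentials, so after subtracting $\log K$ it converges to a Gumbel variable as $K\to\infty$.

If $\alpha=d$, then $\sum_{\|y\|>\eta N}p(y)\to0$ for each $\eta>0$. Hence $A_i$ lies within $o(N)$ of $u_i$ with high probability, and the sets are separated with a $\delta$ that does not depend on $K$.

Fix real numbers $y_{ij}$. Conditionally on the explorations, apply Proposition~\ref{prop:sets} to the final weights with $t_{ij}=L+y_{ij}-\sigma_i-\sigma_j$. We may restrict to the event that $|\sigma_i-\log K|\le\frac1{10}\log K$ for all $i$. There the error is $O(K^{-3/5})+o(1)$, and by Lemma~\ref{lem:F} the main term is
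\[
\exp\Big(-\sum_{i<j}g(x_i-x_j)K^2\e^{y_{ij}-\sigma_i-\sigma_j}\Big)+o(1).
\]
Letting $n\to\infty$ and then $K\to\infty$, we find that
\[
\P\big(\sigma_i+\sigma_j+D_{ij}^\circ>L+y_{ij}\text{ for all }i<j\big)\to\E\exp\Big(-\sum_{i<j}g(x_i-x_j)\e^{y_{ij}-\Lambda_i-\Lambda_j}\Big).
\]
This is the joint survival function of the claimed limit.

Finally, $D(u_i,u_j)\le\sigma_i+\sigma_j+D^\circ_{ij}$. Equality holds if the geodesic visits no third set, as one sees by cutting it at its last vertex in $A_i$ and its next vertex in $A_j$. A path through a third set has weight at least $2\min_{i',j'}D^\circ_{i'j'}$. In the same iterated limit, with probability tending to one, this exceeds $3L/2$ while $\sigma_i+\sigma_j+D^\circ_{ij}<3L/2$. So equality holds, which completes the proof.
\end{proof}

\section{Fluctuations of the flooding time and the diameter}\label{sec:traps}

Let $m_w$ be the smallest weight of an edge at $w$. It is a standard exponential. We show that very large distances occur only when their endpoints have large $m_w$, and then prove Theorem~\ref{thm:fluct}.

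\subsection{Large deviation analysis for distances}

The point of the next lemma is that the rate $3/2$ exceeds the rate $1$ of $m_w$.

\begin{lemma}[Tail of the distance between pairs]\label{lem:tail}
For all sets $A,B$ of size two and all $s\le3L$, we have $\P(D(A,B)>L+s)\le C\e^{-3s/2}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Ksets}
\P(D(A,B)>L+3)\le C\e^{-cK}\qquad\text{whenever }|A|=|B|=K\le L^2.
\end{equation}
Proposition~\ref{prop:points} with $k=2$ gives $\vol(L)\ge c_0n$ for some $c_0>0$. By~\eqref{eq:yule}, $\vol(t)\ge c_0\e^t$ for all $t\le L$. By Lemma~\ref{lem:kernel}(b), we can fix $\eta\in(0,c_0/2]$ such that $\rho:=\eta/(nL)\le p(e)/2$ for every edge. Write $\omega_e=\min\{\tilde\omega_e,\hat\omega_e\}$, with independent exponentials of rates $p(e)-\rho$ and $\rho$. A tilde will refer to the weights $\tilde\omega$.

By~\eqref{eq:path}, the expected number of paths from $0$ of weight at most $t\le L$ that use some $\hat\omega$-weight is at most $\sum_mmn\rho\,t^m/m!\le\eta\e^t$. Hence $\E|\tilde B_0(t)|\ge c_0\e^t/2$. By~\eqref{eq:yule} and the Paley--Zygmund inequality, $\P(|\tilde B_0(t)|\ge c_0\e^t/4)\ge c$. Since $\tilde\chi(n^{3/4})\ge c$, Lemma~\ref{lem:growth} with $s=1$ gives a constant $c_1>0$ such that
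\[
\P\big(|\tilde B_A(t+1)|<c_1K\e^t\big)\le\e^{-cK},\qquad t\in[L/3,2L/3].
\]
The same holds for $B$. By Markov's inequality, with probability at least $1-4\e^{-cK}$, at least half of the integers $j\in[L/3,2L/3]$ satisfy both
\[
|\tilde B_A(j+1)|\ge c_1K\e^j\qquad\text{and}\qquad|\tilde B_B(L-j+1)|\ge c_1K\e^{L-j}.
\]
Rank the vertices by their $\tilde D$-distance from $A$. For each such $j$, pair the vertices $x$ of rank in $(c_1K\e^{j-1},c_1K\e^j]$ with the vertices $y\in\tilde B_B(L-j+1)$. This produces at least $cK^2nL$ distinct ordered pairs with $\tilde D(A,x)+\tilde D(y,B)\le L+2$. If one has $x=y$, then $D(A,B)\le L+2$. Otherwise, the conditional probability that none has $\hat\omega_{xy}\le1$ is at most $\exp(-cK^2nL\rho/2)$. This proves~\eqref{eq:Ksets}.

Now let $|A|=|B|=2$. We may assume $s\ge3$. Take $K=\lceil C's\rceil$, with $C'$ so large that the bound in~\eqref{eq:Ksets} is at most $C\e^{-3s/2}$. Grow $A$ to size $K$ and restart, and then do the same for $B$. Let $\sigma,\sigma'$ be the two durations. Since $\chi(L^2)\to1$ for $\alpha\le d$, a set of size $j\le K$ grows at rate at least $9j/10$. Therefore
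\[
\E\e^{7(\sigma+\sigma')/4}\le\prod_{j=2}^{K}\Big(1-\frac{35}{18j}\Big)^{-2}\le CK^4.
\]
By~\eqref{eq:restart} and~\eqref{eq:Ksets}, $\P(D(A,B)>L+s)\le CK^4\e^{-7s/4}+C\e^{-3s/2}\le C\e^{-3s/2}$.
\end{proof}

We deduce that, for $w\ne w'$ and $a,b\ge0$ with $a+b\le y\le4L$,
\begin{equation}\label{eq:nontrap}
\P\big(D(w,w')>y,\ m_w\le a,\ m_{w'}\le b\big)\le C\exp\big(\tfrac12(a+b)-\tfrac32(y-L)\big).
\end{equation}
Indeed, explore from $w$ until the first vertex is added, at time $m_w$, and restart. On the event in question this vertex is not $w'$, so the restart increases no weight at $w'$. Next explore from $w'$ until the first vertex is added, at a time $m'\le m_{w'}$, and restart. The times $m_w$ and $m'$ are independent standard exponentials. By~\eqref{eq:restart} and Lemma~\ref{lem:tail}, the probability is at most
\[
C\int_0^a\!\!\int_0^b\e^{-r-r'}\e^{-3(y-L-r-r')/2}\,\dd r'\,\dd r,
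\]
which gives~\eqref{eq:nontrap}.

\subsection{Distances between traps}

We now prove Theorem~\ref{thm:fluct}. By translation invariance take $u=0$. By passing to subsequences, we may assume that $v/N$ converges also when $\alpha<d$. Fix $M>0$, put $b=L-M$, and let $\cT:=\{w\colon m_w>b\}$ be the set of traps. For distinct $w_1,\dots,w_k$,
\begin{equation}\label{eq:traps}
\P(w_1,\dots,w_k\in\cT)=\e^{-kb}\exp\Big(b\sum_{i<j}p(w_i-w_j)\Big).
\end{equation}
Conditioning on this event amounts to adding $b$ to the weight of every edge that meets $\{w_1,\dots,w_k\}$. The last factor in~\eqref{eq:traps} is bounded, since $L/R_n\le C$.

Suppose that $w_i/N\to x_i$, where the $x_i$ are distinct and differ from $0$ and $\lim v/N$. The last factor in~\eqref{eq:traps} then tends to one. Before the weights are increased, all distances between $0,v,w_1,\dots,w_k$ are $L+O_\P(1)$, by Proposition~\ref{prop:points}. So with high probability no geodesic between two of these vertices visits a third. Also, with high probability every edge $\{w_i,w_j\}$ has weight above $4L$. On these events, the increase adds exactly $2b$ to $D(w_i,w_j)$, adds $b$ to $D(0,w_i)$, and leaves $D(0,v)$ unchanged. Conditionally on $w_1,\dots,w_k\in\cT$, we therefore have~\eqref{eq:typ} jointly with
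\begin{equation}\label{eq:condlimit}
\begin{aligned}
D(0,w_i)-2L&\toind\Lambda+(\Lambda_i-M)-\Lambda_{0i}-\log g(x_i),\\
D(w_i,w_j)-3L&\toind(\Lambda_i-M)+(\Lambda_j-M)-\Lambda_{ij}-\log g(x_i-x_j).
\end{aligned}
\end{equation}

Fix $y_1,y_2,y_3\in\R$. For $I\subseteq\T_n^d$, let $\Phi(I)$ be the indicator that $D(0,v)\le L+y_1$, and that $D(0,w)\le2L+y_2$ and $D(w,w')\le3L+y_3$ for all $w,w'\in I$. Let $\varphi_k$ be the probability of the corresponding event for the limits in~\eqref{eq:typ} and~\eqref{eq:condlimit}, with $x_1,\dots,x_k$ independent and uniform. Summing over $(k+j)$-tuples of vertices, we obtain from~\eqref{eq:traps}, \eqref{eq:condlimit} and dominated convergence that
\[
\E\bigg[\sum_{I\subseteq\cT,\,|I|=k}\Phi(I)\binom{|\cT|-k}{j}\bigg]\to\frac{\e^{M(k+j)}}{k!\,j!}\varphi_k.
\]
The Bonferroni inequalities, applied to the alternating sum over $j$, give
\[
\E[\Phi(\cT);\,|\cT|=k]\to\e^{-\e^M}\frac{\e^{Mk}}{k!}\varphi_k.
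\]
As $\E|\cT|=\e^M$, we may sum over $k$. A Poisson$(\e^M)$ number of independent copies of $\Lambda-M$ forms a Poisson process with intensity $\e^{-y}\exp(-\e^{-y-M})\dd y$. Hence $\E\Phi(\cT)$ converges to the joint distribution function, at $(y_1,y_2,y_3)$, of the limits in Theorem~\ref{thm:fluct} with $(Y_i)$ replaced by this process. These processes can be realised as thinnings of $(Y_i)$ that increase to $(Y_i)$ as $M\to\infty$. So $\lim_M\lim_n\E\Phi(\cT)$ is the required distribution function.

It remains to compare $\Phi(\cT)$ with $\Phi(\T_n^d)$. With probability at least $1-2\e^{-M/2}$, we have $m_0\le M/2$ and $\max_wm_w\le L+M/2$. On this event, the two indicators can differ only in one of two ways:
\begin{itemize}
\item some $w$ with $m_w\le L-M$ has $D(0,w)>2L+y_2$;
\item some $w,w'$ with $m_w\le L-M$ and $m_{w'}\le L+M/2$ have $D(w,w')>3L+y_3$.
\end{itemize}
By~\eqref{eq:nontrap} and union bounds over $n$ vertices and $n^2$ pairs,
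\[
\P\big(\Phi(\cT)\ne\Phi(\T_n^d)\big)\le2\e^{-M/2}+C\e^{-M/4}\big(\e^{-3y_2/2}+\e^{-3y_3/2}\big).
\]
Letting $n\to\infty$ and then $M\to\infty$ proves Theorem~\ref{thm:fluct}.\qed

\section{Distances beyond the critical value}\label{sec:beyond}

In this section we prove Theorems~\ref{thm:window} and~\ref{thm:beyond}. We first find the growth rate of the exploration, and then derive the upper and the lower bounds. Fix $\bar\eps\in(0,1)$ and $\zeta:=(1-\bar\eps)/4$. For $\eps\in[0,\bar\eps]$, put
\[
\lambda:=\frac2{1+\eps}\in[1+2\zeta,2],\qquad\gamma:=\log_2\lambda.
\]
If $\eps=(\alpha/d-1)_+$, then $\Delta(\alpha)=1/\gamma$. Constants may depend on $\bar\eps$, but not on $\eps$. Let $\tau(x):=\inf\{t\colon|B_0(t)|\ge\e^x\}$.

\subsection{Growth rate of the exploration process}

Iterating Lemma~\ref{lem:growth} shows that doubling the time multiplies the logarithm of the volume by about $\lambda$ or more.

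\begin{lemma}[Doubling the time]\label{lem:double}
For $\delta,\eta\in(0,1)$ there are $C_1,T$ with the following property. Let $\alpha\le d(1+\eps)$ and $x,t\ge T$, and suppose that $\P(\tau(x+C_1)\le t)\ge\delta$. Let $0\le j<k$, and on the torus assume that $2^kt\,\e^{\lambda^kx}\le n^{1-\zeta}$. Then every finite set $A$ with $\log|A|\ge\lambda^jx+C_1$ satisfies
\[
\P\big(\log|B_A((1+\eta)2^kt)|<\lambda^kx+C_1\big)\le2\exp\big(-\e^{\zeta\lambda^jx}\big).
\]
\end{lemma}

\begin{proof}
Define $t_0=t$ and
\[
s_i=t_i^{\bar\eps},\qquad t_{i+1}=2t_i+s_i,\qquad M_i=\e^{\lambda^ix+C_1},\qquad \delta_i=\exp(-\e^{\zeta\lambda^ix}).
\]
For large $T$, we have $t_i\le(1+\eta)2^it$ and $\sum_{i\ge j}\delta_i\le2\delta_j\le\delta/2$.

Suppose that $i<k$ and $\P(|B_0(t_i)|\ge M_i)\ge\delta/2$. Apply Lemma~\ref{lem:growth} with $\delta/2$, $t_i$, $s=s_i$, $M=M_i$ and $m=M_{i+1}$. There $h\le Ct_i$, so Lemma~\ref{lem:kernel}(b), with $\zeta/2$, gives $\varrho\ge cM_{i+1}^{-\eps}$ with $c$ independent of $C_1$. Since $M_i^2/M_{i+1}^{1+\eps}=\e^{(1-\eps)C_1}$, we can choose $C_1$ such that $M_{i+1}\le\varrho M_i^2/4$. For $|A|\ge M_i$ and large $T$, we obtain
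\begin{equation}\label{eq:step}
\P\big(|B_A(t_i+s_i)|<M_{i+1}\big)\le\exp\big(-M_{i+1}/(2M_i)\big)\le\delta_i.
\end{equation}
Restarting at time $t_i$ gives $\P(|B_0(t_{i+1})|\ge M_{i+1})\ge\P(|B_0(t_i)|\ge M_i)-\delta_i$. By induction, \eqref{eq:step} holds for all $i<k$. We apply it for $i=j,\dots,k-1$ in turn, which takes total time $t_k-t_j$.
\end{proof}

The next lemma gives a bound in the other direction, with a constant that is sharp as $\eps\downarrow0$.

\begin{lemma}[Expected volume]\label{lem:volume}
For $\eta\in(0,1)$ there is $C_2$ such that, if $\eps\in(0,\bar\eps]$ and $\alpha\ge d(1+\eps)$, then
\[
\log\vol(t)\le A_\eps t^\gamma+1/\eta\quad\text{for all }t\ge0,\qquad\text{where }A_\eps:=(C_2/\eps)^{2(1-\gamma)/\gamma}+\eta.
\]
In particular, $A_\eps\to1+\eta$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Let $t,r\ge1$, and classify the vertices of $B_0(t)$ by their geodesics from $0$. By~\eqref{eq:hops}, the geodesics with more than $3t$ edges contribute at most $1$ to $\vol(t)$. Those with at most $3t$ edges, all of norm at most $r$, contribute at most $C(tr)^d$.

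By Lemma~\ref{lem:kernel}(a), at time $a$ the exploration crosses an edge of norm above $r$ at rate at most $Cr^{-d\eps}|B_0(a)|$. Geodesics through the new vertex continue in the unexplored graph, so they reach on average at most $\vol(t-a)$ vertices by time $t$. With $w:=\max_{a\le t}\vol(a)\vol(t-a)$, we get $\vol(t)\le C(tr)^d+Ctr^{-d\eps}w$. Choose $r^d=w^{1/(1+\eps)}$. The continuous function $G:=\log\vol$ then satisfies
\begin{equation}\label{eq:recursion}
(1+\eps)G(t)\le\max_{a\le t}\big(G(a)+G(t-a)\big)+C\log(2t),\qquad t\ge1.
\end{equation}

Let $f(t):=A_\eps t^\gamma-t^{\gamma/2}+1/\eta$ and $t_0:=(C_2/\eps)^{2/\gamma}$. For $t\le t_0$, \eqref{eq:yule} gives $G(t)\le t\le t_0^{1-\gamma}t^\gamma<f(t)$. Suppose that $G(t)=f(t)$ for a first time $t>t_0$. Since $1+\eps=2^{1-\gamma}$, \eqref{eq:recursion} gives some $y\in[0,1]$ with
\begin{equation}\label{eq:contra}
A_\eps t^\gamma P(y)+t^{\gamma/2}Q(y)\le1/\eta+C\log(2t),
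\end{equation}
where $P(y):=2^{1-\gamma}-y^\gamma-(1-y)^\gamma$ and $Q(y):=y^{\gamma/2}+(1-y)^{\gamma/2}-2^{1-\gamma}$.

As $P''\ge2\gamma(1-\gamma)$, we have $P(y)\ge c\eps(y-\frac12)^2$. Moreover, $Q\ge-\eps$, and there is $c'>0$ such that $Q(y)\ge c'$ for $|y-\frac12|\le c'$. For these $y$, the left-hand side of~\eqref{eq:contra} is at least $c't^{\gamma/2}$. For the other $y$, it is at least $(cC_2-1)t^{\gamma/2}$, because $\eps t^{\gamma/2}\ge C_2$. Since $t^{\gamma/2}\ge C_2$, both cases contradict~\eqref{eq:contra} when $C_2$ is large. Hence $G<f$ everywhere.
\end{proof}

\begin{lemma}[Growth on the lattice]\label{lem:psi}
Fix $\alpha=d(1+\eps)$ with $\eps\in(0,1)$, and consider the model on $\Z^d$. There is a continuous non-decreasing $\psi\colon(0,\infty)\to(0,\infty)$ with $\psi(\lambda x)=2\psi(x)$, such that $\tau(x)/\psi(x)\toinp1$ as $x\to\infty$.
\end{lemma}

\begin{proof}
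Take $\bar\eps=\eps$ and define
\[
\psi(x):=\inf\big\{y>0\colon\P(\tau(\lambda^kx)\le2^ky)\to1\text{ as }k\to\infty\big\}.
\]
This function is non-decreasing, and $\psi(\lambda x)=2\psi(x)$. It is positive by Lemma~\ref{lem:volume} and Markov's inequality.

If $x,t$ satisfy the hypothesis of Lemma~\ref{lem:double}, then $\psi(x)\le(1+\eta)t$. To see this, restart at the finite time $\tau(\lambda^jx+C_1)$, and let $k\to\infty$ and then $j\to\infty$. For $x=T$ the hypothesis holds with $t$ large, so $\psi$ is finite. We also obtain, for $y>0$,
\begin{equation}\label{eq:zeroone}
\limsup_k\P(\tau(\lambda^kx)\le2^ky)>0\quad\Longrightarrow\quad\psi(x')\le y\text{ for all }x'<x.
\end{equation}
Indeed, with $\delta$ below the $\limsup$ and any $\eta$, the pair $(\lambda^kx',2^ky)$ satisfies the hypothesis for a suitable large $k$.

Next let $x\ge y>0$ and $0<w<(x+y)/2$. Restart at $\tau(\lambda^kx)$, and apply Lemma~\ref{lem:growth} to the explored set $A$ with
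\[
\delta=\tfrac12,\qquad s=1,\qquad t=2^k(\psi(y)+\eta),\qquad M=\e^{\lambda^ky},\qquad m=\e^{\lambda^{k+1}w}.
\]
Here $\varrho\ge c(2^km)^{-\eps}$. Since $(1+\eps)\lambda w<x+y$, the condition on $m$ holds for large $k$. Since $\eps\lambda w<x$, we have $\varrho|A|\to\infty$. Letting $k\to\infty$ and $\eta\downarrow0$ gives
\[
2\psi(w)=\psi(\lambda w)\le\psi(x)+\psi(y).
\]
Taking $(x,w,y)=(z+4a,z+a,z-a)$ and $a\downarrow0$ yields $\psi(z+)\le\psi(z-)$, so $\psi$ is continuous. With~\eqref{eq:zeroone}, this shows that $2^{-k}\tau(\lambda^kx)\toinp\psi(x)$ for each $x$. By monotonicity and continuity the convergence is uniform in $x\in[1,\lambda]$, which proves the lemma.
\end{proof}

By continuity and scaling, $\psi(x')/\psi(x)\to1$ whenever $x'/x\to1$.

\subsection{Upper bounds on distances}

Let $\eps=(\alpha/d-1)_+\le\bar\eps$ and $\Delta=1/\gamma$. Fix a small $\eta>0$, and take $C_1,T$ from Lemma~\ref{lem:double} with $\delta=1/2$. Given a large constant $T'\ge T$, choose $x\in[T',2T']$ and an integer $k$ such that
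\[
\lambda^kx=L/\lambda+2\log L,\qquad\text{so that}\qquad2^{k+1}=(1+o(1))(L/x)^\Delta.
\]
Suppose that $t\ge T$ is bounded in $n$ and that, on the torus,
\begin{equation}\label{eq:base}
\P(\tau(x+C_1)\le t)\ge1/2.
\end{equation}
Put $K:=\lceil L^{5/\zeta}\rceil$ and $\ell_n:=(1+\eta)2^{k+1}t+1$. We claim that, for all $u\ne v$ and $r\ge0$,
\begin{equation}\label{eq:upper}
\P(D(u,v)>\ell_n+r)\le\P(\sigma+\sigma'>r)+n^{-3},
\end{equation}
where $\sigma,\sigma'$ are independent copies of $\tau(\log K)$.

To prove this, grow $u$ and then $v$ to size $K$, restarting each time. Let $j$ be the first index with $\e^{\zeta\lambda^jx}\ge L^2$, so that $\log K\ge\lambda^jx+C_1$. The condition on $k$ in Lemma~\ref{lem:double} holds because $1/\lambda\le1-2\zeta$. Grow each of the two sets in turn for a further time $(1+\eta)2^kt$, again restarting each time. With probability at least $1-4\e^{-L^2}$, both reach size $n^{(1+\eps)/2}L^2$. If they are disjoint, then by Lemma~\ref{lem:kernel}(b) the edges between them have total rate at least $cL^3$. One of these has weight at most $1$, except with probability $\e^{-cL^3}$. Now~\eqref{eq:restart} gives~\eqref{eq:upper}.

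\medskip
\paragraph{\bf Upper bounds in Theorem~\ref{thm:window}.} Here $\eps\to0$ and $R_n\to\infty$, and we take $\bar\eps=1/2$. Since $\chi(j)\ge1-j/R_n$, the size of the exploration converges to a Yule process up to any bounded size. So~\eqref{eq:base} holds with $t=(1+\eta)x$ when $T'$ is large, and then $\ell_n\le(1+3\eta)L^\Delta$.

For fixed $\theta\in(0,1)$, use $\chi(j)\to1$ for bounded $j$ and $\chi(j)\ge cj^{-\eps}$ otherwise. This gives
\[
\E\e^{\theta\sigma}\le\prod_{j<K}\Big(1-\frac\theta{j\chi(j)}\Big)^{-1}\le C_\theta\exp(CK^\eps\log K)=n^{o(1)},
\]
because $K^\eps=L^{o(1)}$. For $i\in\{0,1,2\}$ and $\theta$ close to one, \eqref{eq:upper} now yields
\[
\P\big(D(u,v)>(1+3\eta)L^\Delta+(i+\eta)L\big)=o(n^{-i}),
\]
uniformly in $u,v$. A union bound over $n^i$ pairs proves the three upper bounds.\qed

\medskip
\paragraph{\bf Upper bounds in Theorem~\ref{thm:beyond}.} Take $\bar\eps=\eps$ and $\psi$ from Lemma~\ref{lem:psi}. The torus kernel converges in $\ell^1$ to the lattice kernel. Any bounded number of steps of the two explorations can thus be coupled to agree with high probability. By Lemma~\ref{lem:psi}, \eqref{eq:base} holds with $t=(1+\eta)\psi(x)$ when $T'$ is large. Since $2^{k+1}\psi(x)=\psi(L+2\lambda\log L)$, we get $\ell_n\le(1+3\eta)\psi(L)$.

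By~\eqref{eq:base} and Lemma~\ref{lem:double} with $j=0$, we have $\P(\sigma\le C(\log L)^\Delta)\ge1/4$. Restarting $\lceil20L\rceil$ times gives $\P(\sigma>CL(\log L)^\Delta)\le n^{-3}$. As $\Delta>1$, we have $L(\log L)^\Delta=o(\psi(L))$. By~\eqref{eq:upper} and a union bound, the diameter for $D$ is at most $(1+4\eta)\psi(L)$ with high probability.\qed

\subsection{Lower bounds on distances}

Both proofs use the bound $\P(D(U,V)\le t)\le\vol(t)/n$.

\medskip
\paragraph{\bf Lower bounds in Theorem~\ref{thm:window}.} Fix a small $\eta>0$ and let $t=(1-3\eta)L^{\Delta_n}$. By Lemma~\ref{lem:volume} when $\alpha_n>d$, and by~\eqref{eq:yule} otherwise, $\vol(t)\le n^{1-\eta}$. This proves the bound on the typical distance.

Let $b=(1-\eta)L$ and $\cT=\{w\colon m_w>b\}$. Then $\E|\cT|=n^\eta$. Since $\e^{L\max p}=n^{o(1)}$, the identity~\eqref{eq:traps} gives
\[
\operatorname{Var}|\cT|\le n^\eta+\e^{-2b}nL\e^{L\max p}=o(n^{2\eta}).
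\]
So $|\cT|\ge n^\eta/2$ with high probability.

Conditioning on $w\in\cT$ adds $b$ to $D(u,w)$ for $u\ne w$. The expected number of traps $w\ne u$ with $D(u,w)\le t+b$ is therefore at most $\e^{-b}\vol(t)\le1$. Hence $\max_wD(u,w)>t+b$ with high probability.

Conditioning on $w,w'\in\cT$ adds $2b$ to every path between them, except that it adds $b$ to the single edge. The expected number of pairs of distinct traps within distance $t+2b$ is therefore at most
\[
\e^{-2b}n^{1+o(1)}\big(\vol(t)+t+b\big)\le n^{\eta+o(1)}=o(n^{2\eta}).
\]
Hence $\max_{w,w'}D(w,w')>t+2b$ with high probability. This proves the three limits.

It remains to prove the last statement of the theorem. If $\eps_n:=(\alpha_n/d-1)_+\to0$, then $\Delta_n-1=(1+o(1))\eps_n/\log2$. So $L^{\Delta_n}/L\to1$ exactly when $\eps_n\log L\to0$. If instead $\eps_n\ge\eps>0$ along a subsequence, then Lemma~\ref{lem:volume} gives $\vol(2L)=n^{o(1)}$ along it. There $D(U,V)>2L$ with high probability, so the $1,2,3$ law fails.\qed

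\medskip
\paragraph{\bf Lower bounds in Theorem~\ref{thm:beyond}.} We compare the torus with the lattice. Generate the exploration on $\Z^d$ by independent Poisson clocks of rate $\|y\|^{-\alpha}/R_n$ on the ordered pairs $(z,z+y)$. This is the lattice model with time sped up by $R_\infty/R_n\to1$. For each $y\in\T_n^d\setminus\{0\}$, fix a representative $\hat y\in\Z^d$ of minimal norm.

We run the exploration on the torus so that each explored vertex $z$ has an explored lift $z^*\in\Z^d$, starting with $0^*=0$. The pair $(z,z+y)$ uses the clock of $(z^*,z^*+\hat y)$. If this clock adds $z+y$, we set $(z+y)^*=z^*+\hat y$. Distinct vertices have distinct lifts, so the torus ball is never larger than the lattice ball.

For $t=(1-\eta)\psi(L)$, Lemma~\ref{lem:psi} thus gives $\P(|B_0(t)|\ge n/L)\to0$ on the torus. Hence $\vol(t)=o(n)$, and $D(U,V)>t$ with high probability. By translation invariance, the same lower bound holds for the flooding time and the diameter.\qed

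\appendix
\section{The limiting profile}\label{sec:app}

In this appendix we prove Lemma~\ref{lem:F} and the properties of $g$ stated in Section~\ref{sec:disc}.

\medskip
\paragraph{\bf The case $\alpha<d$.} Here $R_n$ is of order $n^{1-\alpha/d}$. Choose an integer $m_0\ge2$ such that $s=m_0/(m_0-1)$ satisfies $\alpha s<d$. Then $np$ is bounded in $L^s$ of the uniform probability measure, so Young's inequality gives $p^{*m_0}\le C/n$. Moreover, $p*p\ge c/n$ everywhere. Convolution with $p*p$ therefore contracts the supremum norm of mean-zero functions by a factor $1-c$. Consequently,
\[
\max_x|np^{*m}(x)-1|\le C(1-c)^m,\qquad m\ge m_0.
\]
For $1\le m<m_0$ we use $p^{*m}\le1/R_n$. Summing over $m$, we find for $t\le L+1$ that
\[
|F_t(x)-\e^t/n|\le CL^{m_0}/R_n+C\e^{(1-c)t}/n=O(n^{-c}).
\]

\paragraph{\bf The case $\alpha=d$.} Counting lattice points gives
\begin{equation}\label{eq:count}
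\sum_{0<\|y\|\le r}\|y\|^{-d}=c_*d\log r+O(1)\quad(1\le r\le2N),\qquad R_n=c_*L+O(1).
\end{equation}
Let $(J_i)$ be a Poisson process on $\T_n^d$ with intensity $tp$, whose points we call jumps. Put $S:=\sum_iJ_i$ and $Q:=\|x-S\|^d+\sum_i\|J_i\|^d$. Then $\e^{-t}F_t(x)$ is the probability that there is at least one jump and $S=x$. On this event, write $1=\sum_i\|J_i\|^d/\sum_j\|J_j\|^d$. The Mecke formula for Poisson processes gives the identity
\begin{equation}\label{eq:mecke}
\e^{-t}F_t(x)=\sum_{y\ne0}tp(y)\,\E\bigg[\frac{\|y\|^d\,\mathbf 1\{S+y=x\}}{\|y\|^d+\sum_j\|J_j\|^d}\bigg]=\frac t{R_n}\,\E\bigg[\frac{\mathbf 1\{S\ne x\}}Q\bigg].
\end{equation}

Let $t\le L+1$, $\vartheta:=t/L$ and $1\le r\le2N$. If $Q\le r^d$, then no jump has norm above $r$, and the norms of the other jumps add up to at least $\|x\|-r$. These two events are independent. By~\eqref{eq:count}, the first has probability at most $C\e^{-t}r^{d\vartheta}$. For the second, we use
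\[
\E\exp\Big(\sum_{\|J_i\|\le r}\|J_i\|/r\Big)=\exp\Big(\frac t{R_n}\sum_{0<\|y\|\le r}\|y\|^{-d}\big(\e^{\|y\|/r}-1\big)\Big)\le C.
\]
It follows that
\begin{equation}\label{eq:Qtail}
\P(Q\le r^d)\le C\e^{-t}r^{d\vartheta}\e^{-\|x\|/r}.
\end{equation}
Since $Q\ge1$ when $S\ne x$, a dyadic decomposition in~\eqref{eq:mecke} yields
\begin{equation}\label{eq:heat}
F_t(x)\le C\vartheta\sum_{r\in\{1,2,4,\dots\},\ r<2N}r^{-d(1-\vartheta)}\e^{-\|x\|/r}.
\end{equation}
Here the event $Q>n$ contributes at most $C\vartheta\e^t/n$, which is absorbed by the last term.

Part (a) follows from~\eqref{eq:heat}, because $r^{-d(1-\vartheta)}\le C(\e^t/n)(N/r)^d$ and $\sum_r(N/r)^d\e^{-\delta N/r}\le C_\delta$.

For (b), the triangle inequality in $\ell^2$ gives $\|F_t\|_2\le C\vartheta\sum_rr^{d(\vartheta-1/2)}$. Therefore
\[
\e^{-t}\|F_t\|_2^2\le
\begin{cases}
Ct^2\e^{-t}/L^2&\text{if }\vartheta\le1/4,\\
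CL^2n^{-1/4}&\text{if }1/4<\vartheta\le3/4,\\
C\e^t/n&\text{if }\vartheta>3/4.
\end{cases}
\]
Replacing $t$ by $t+1$ proves (b).

For (c), we have $t/R_n\to1/c_*$. The rescaled jumps $J_i/N$ of norm above $\eta$ converge in distribution to the points $\xi_i$ of norm above $\eta$. In both processes, the remaining points have expected total norm $O(\eta)$. Hence, with $x_n$ in the definition of $Q$,
\[
Q/n\toind\|x-Z\|^d+\sum_i\|\xi_i\|^d.
\]
By~\eqref{eq:Qtail}, $\P(n/Q\ge(N/r)^d)\le C\e^{-cN/r}$ for $1\le r\le N$, so the variables $\mathbf 1\{S\ne x_n\}\,n/Q$ are uniformly integrable. By (a), $\P(S=x_n)\to0$. Now~\eqref{eq:mecke} gives (c), which completes the proof of Lemma~\ref{lem:F}.\qed

\medskip
\paragraph{\bf Properties of $g$.} The convergence in (c) holds along every sequence $x_n/N\to x\ne0$, so $g$ is continuous on $\T^d\setminus\{0\}$. The denominator in~\eqref{eq:g} has bounded mean, so $g$ is bounded away from zero by Jensen's inequality. The computation in~\eqref{eq:mecke}, applied to $(\xi_i)$, gives $\E f(Z)=\int fg$ for bounded measurable $f$. Thus $g$ is the density of $Z$. Its Fourier coefficients are
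\[
\exp\Big(-\frac1{c_*}\int_{\T^d}\frac{1-\cos(2\pi k\cdot\xi)}{\|\xi\|^d}\,\dd\xi\Big),\qquad k\in\Z^d.
\]
None of them vanishes, so $g$ is not constant.

\end{document}
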